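\documentclass[10pt,onecolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Llin}{\hat L_{\rm lin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Frequency spread of coupled active rotators under common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the observed frequencies in a population of slightly nonidentical, globally coupled active rotators driven by common noise. Existing theories of frequency repulsion assume fast rotations and a constant amplitude of the mean field. We remove both assumptions and obtain asymptotically exact laws for any noise intensity. Above the synchronization threshold, the frequency spread is a power of the disorder, with an exponent fixed by an eigenvalue problem. For fast rotations we calculate the whole frequency profile explicitly, and the known power law is its tail. Below the threshold the profile is a universal elementary function, which becomes linear at a second critical coupling. Beyond a third, attractive, critical coupling the frequencies are entrained exactly despite the noise.
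\end{abstract}
\maketitle

\section{Introduction}

Oscillators can be brought into step by their interaction, or by a noise that acts equally on all of them~\cite{noise}. If common noise competes with a repulsive coupling, the phases may stay bunched while the frequencies are driven apart. This frequency anti-entrainment was found in Kuramoto-type ensembles~\cite{Pimenova,Goldobin17}. For active rotators, Dolmatova, Goldobin, and Pikovsky~\cite{DGP} derived a power law connecting the observed frequency shift with the natural one. The law was later extended to general limit-cycle oscillators, together with its cutoff by intrinsic noise~\cite{GD19}.

These calculations of the frequencies rest on two approximations. The equations are averaged over fast rotations, and the amplitude of the mean field is frozen, at unity~\cite{DGP,GD19} or at another constant~\cite{Pimenova}. The second approximation is uncontrolled for the bulk of a population, because the cluster owes its fluctuating width to the very mismatches whose effect is sought. Indeed, the simulations in Ref.~\cite{DGP} leave the power law at small mismatches. Below the synchronization threshold there is no persistent cluster at all.

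Our aim is to find the frequencies with neither approximation. We consider the model~\cite{SK,DGP}
\begin{equation}
\dot\varphi_j=\Omega_0+\omega_j-B\sin\varphi_j+\mu R\sin(\Phi-\varphi_j)+\sigma\xi(t),
\label{model}
\end{equation}
where $Z=Re^{i\Phi}$ is the population mean of $e^{i\varphi_j}$, and $\xi$ is Gaussian noise with $\langle\xi(t)\xi(t')\rangle=2\delta(t-t')$. The mismatches $\omega_j$ have a Lorentzian distribution of half-width $\gamma$. The parameters $B>0$, $\sigma>0$, and $\Omega_0$ are arbitrary, so excitable units are included. We show that for $\gamma\to0$ the difference of the observed frequencies of two typical rotators ($\omega\sim\gamma$) scales as
\begin{equation}
\delta f\propto\begin{cases}
\gamma, & \mu<\mu_*,\\
\gamma\ln(1/\gamma), & \mu=\mu_*,\\
\gamma^{|\kappa(\mu)|}, & \mu_*<\mu<B,\quad \mu\neq\mu_c,\\
0, & \mu>B,
\end{cases}
\label{summary}
\end{equation}
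and we determine its dependence on $\omega/\gamma$. Here $\mu_c$ is the synchronization threshold of Ref.~\cite{DGP}, and $\mu_*<\mu_c$ solves a cubic equation.

The exponent $\kappa$ is the root of a moment Lyapunov function. Such roots are known to govern random linear recursions~\cite{Kesten}, disordered chains~\cite{DH}, nearby trajectories of stochastic flows~\cite{BS}, and on-off intermittency~\cite{onoff}. We take this idea from those works. Our contribution is the self-consistent frequency profile in each regime.

Section~\ref{sec:basic} introduces one complex variable that describes both the deviation of a rotator and the width of the cluster. Section~\ref{sec:order} deals with the critical couplings and the order parameter, and Section~\ref{sec:freq} with the frequencies. The proofs are in the Appendices.

\section{Basic equations}
\label{sec:basic}

\subsection{Mean field and individual rotators}

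As in Ref.~\cite{DGP}, we take an infinite population on the Ott--Antonsen manifold~\cite{OA}. A rotator $z=e^{i\varphi}$ with mismatch $\omega$ obeys the Stratonovich equation
\begin{equation}
\dot z=i(\Omega_0+\omega+\sigma\xi)z+\tfrac12(H-H^*z^2),\qquad H=B+\mu Z,
\label{z}
\end{equation}
and $Z$ obeys the same equation with $\omega=i\gamma$, that is,
\begin{equation}
\dot R=\tfrac12(1-R^2)(\mu R+B\cos\Phi)-\gamma R,\qquad
\dot\Phi=\Omega_0-B\frac{1+R^2}{2R}\sin\Phi+\sigma\xi .
\label{R}
\end{equation}
We also use the order parameter $J=R^2/(1-R^2)$.

For $\gamma>0$ the mean field has a unique stationary law (Appendix~\ref{app:aux}). Angular brackets denote averages over a stationary law of the pair $(Z,z)$, and $\E$ denotes the noise average for a given initial state. Two copies of a rotator cannot overtake each other, so the observed frequency $f(\omega)=\langle\dot\varphi\rangle$ does not depend on its initial phase. We study
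\[
\delta f=f(\omega)-f(0)\qquad\text{as a function of}\qquad x=\omega/\gamma .
\]

\subsection{Complex distance to synchrony}

Define
\[
v=Z^*z=Re^{i\vartheta},\qquad \eta=1-v,\qquad \epsilon=\gamma-i\omega ,
\]
where $\vartheta=\varphi-\Phi$. The variable $\eta$ lies in the disc $|1-\eta|\le1$. It vanishes only if the cluster is perfect and the rotator belongs to it. Equation~\eqref{z} gives the closed system
\begin{align}
\dot\eta&=\epsilon(1-\eta)-\tfrac12(H^*z+HZ^*)\,\eta
=\epsilon(1-\eta)-[V(\varphi)+\varrho]\,\eta ,\label{eta}\\
\dot\varphi&=\Omega_0+\omega-B\sin\varphi+\mu\Im\eta+\sigma\xi ,\label{phi}
\end{align}
with
\begin{equation}
V=\mu+B\cos\varphi,\qquad
\varrho=\tfrac{\mu}{2}(v+|v|^2-2)-\tfrac B2\eta e^{-i\varphi},\qquad
|\varrho|\le\tfrac12(B+3|\mu|)|\eta| .
\label{V}
\end{equation}
Thus the disorder and the mismatch enter Eq.~\eqref{eta} as one complex source $\epsilon$.

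For $\gamma>0$, the mean of $d\ln\eta/dt$ vanishes. Taking the imaginary part and using $\Im\langle H^*z\rangle=\Omega_0+\omega-f$, we get
\begin{equation}
f(\omega)=f_*-\omega-2\Im\langle\epsilon/\eta\rangle ,
\label{ident}
\end{equation}
where $f_*=\Omega_0+\Im\langle HZ^*\rangle$ is independent of $\omega$. This is an analogue of the Wronskian identities in the theory of rotation numbers~\cite{JM}.

Put $\ell=\ln\eta=\rho+i\beta$. We write $u=\cO(e^{p\rho})$ if $u$ and each of its derivatives in $\rho$ and $\beta$ is $O(e^{p\rho})$. The generator (backward Fokker--Planck operator) of system \eqref{eta}--\eqref{phi} is $\hat L=\hat L_0+\hat D$, where
\begin{equation}
\begin{gathered}
\hat D=[\epsilon(1-\eta)\partial_\eta+\text{c.c.}]+\omega\partial_\varphi,\qquad
\hat L_0=\Llin+\hat N,\\
\Llin=\sigma^2\partial_\varphi^2+(\Omega_0-B\sin\varphi)\partial_\varphi-V\partial_\rho ,
\end{gathered}
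\label{gen}
\end{equation}
and the coefficients of $\hat N$ are $\cO(|\eta|)$. By a \emph{free rotator} we mean Eq.~\eqref{phi} with $\omega=\eta=0$.

\subsection{Limit of fast rotations}

To obtain explicit constants we also treat the averaged system, at arbitrary $R$. Let $a=B/\Omega_0\in(0,1)$. A M\"obius substitution $z=(z'+c)/(1+c^*z')$ makes the noiseless rotation uniform. Averaging over this rotation divides $\omega$ and $\gamma$ by $\sqrt{1-a^2}$. It turns $\xi$ into an irrelevant common rotation and two independent noises $\zeta_{1,2}$, normalized as $\xi$, with intensity $\widetilde\sigma^2=a^2\sigma^2/[2(1-a^2)]$~\cite{DGP}.

The coupling keeps its form. Indeed, it is the hyperbolic translation through $Z$ along the gradient of $-\mu\ln(1-|Z|^2)$. Up to a constant, the substitution adds $\mu\ln|1+c^*Z'|^2$ to this function, and that term averages to zero.

We drop the primes, absorb $\sqrt{1-a^2}$ into $\omega$ and $\gamma$, and measure all rates in units of $\widetilde\sigma^2$. The \emph{averaged system} is
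\begin{equation}
\dot z=i\omega z+\tfrac12(H-H^*z^2),\qquad H=\mu Z+\zeta_1+i\zeta_2 .
\label{av}
\end{equation}
It also describes the Kuramoto ensemble of Ref.~\cite{Pimenova}. Here $\eta$ alone is a Markov process, with the It\^o equation
\[
d\ell=\big[\epsilon v/\eta-1-\tfrac\mu2(v+|v|^2)\big]dt-\tfrac12(dW^*+v\,dW),\qquad dW=z^*(\zeta_1+i\zeta_2)dt .
\]
Relation~\eqref{ident} and decomposition~\eqref{gen} remain valid, with $\Llin=\partial_\rho^2-(1+\mu)\partial_\rho$ and with $V$ read as $1+\mu$ plus white noise. Our proofs apply to systems \eqref{z} and \eqref{av} separately, so no interchange of limits is needed. For system~\eqref{av}, the restrictions $|\mu|<B$ below are absent.

\section{Critical couplings and the order parameter}
\label{sec:order}

\subsection{Identical rotators --- moments of small deviations}

We have $\Llin(e^{s\rho}g)=e^{s\rho}\hat M_sg$ for $g=g(\varphi)$, where
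\[
\hat M_s=\sigma^2\partial_\varphi^2+(\Omega_0-B\sin\varphi)\partial_\varphi-sV(\varphi).
\]
For real $s$, this operator has a simple leading eigenvalue $\lambda_s$, with positive eigenfunction $h_s$ and positive adjoint eigenfunction $h_s^\dagger$, normalized by $\int h_sh_s^\dagger d\varphi=1$. By the Feynman--Kac formula,
\[
\lambda_s=\Lambda(s)-\mu s,\qquad
\Lambda(s)=\lim_{t\to\infty}\frac1t\ln\E\exp\Big(-sB\int_0^t\cos\varphi\,dt'\Big),
\]
where $\varphi$ is a free rotator. The function $\Lambda$ is analytic and convex~\cite{Arnold}, and $\Lambda(0)=0$. Keeping $\varphi$ near $0$ or $\pi$ costs a rate independent of $s$, so $\Lambda(s)/|s|\to B$ for $|s|\to\infty$. Hence $\Lambda(s)/s$ increases strictly from $-B$ to $B$, and for $|\mu|<B$ the equation
\begin{equation}
\Lambda(\kappa)/\kappa=\mu
\label{kappa}
\end{equation}
defines an increasing function $\kappa(\mu)$. The eigenvalue $\lambda_s$ is negative between $0$ and $\kappa$, and positive beyond $\kappa$. For $\mu\le-B$ it is negative for all $s<0$. We abbreviate $h=h_\kappa$.

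Three values of $\kappa$ are special.

(i) $\kappa=1$ corresponds to $\mu=0$, because $\hat M_1g$ is then a total derivative.

(ii) $\kappa=0$ corresponds to $\mu_c=\Lambda'(0)=-B\langle\cos\varphi\rangle<0$. This is the stability threshold of full synchrony~\cite{DGP}.

(iii) $\kappa=-1$ corresponds to $\mu_*=-\Lambda(-1)$. As is usual for integer moments~\cite{Texier}, the eigenvalue problem here is finite-dimensional. At $\mu=0$ the operator $\hat M_{-1}$ acts as
\[
1\mapsto B\cos\varphi,\qquad
\cos\varphi\mapsto B-\sigma^2\cos\varphi-\Omega_0\sin\varphi,\qquad
\sin\varphi\mapsto\Omega_0\cos\varphi-\sigma^2\sin\varphi .
\]
This invariant space contains a positive function, so it carries the leading eigenvalue. Thus $|\mu_*|$ is the positive root, unique by Descartes' rule, of
\begin{equation}
|\mu_*|\big[(|\mu_*|+\sigma^2)^2+\Omega_0^2\big]=B^2(|\mu_*|+\sigma^2).
\label{cubic}
\end{equation}

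For the averaged system, $\Lambda(s)=s(s-1)$ and $h_s=1$. In the original units this gives $\kappa=1+\mu/\widetilde\sigma^2$, the quantity $2m+1$ of Ref.~\cite{DGP}, and $\mu_*=2\mu_c=-2\widetilde\sigma^2$. The exact exponent is instead a nonlinear function of $\mu$ that diverges at $\mu=\pm B$.

\subsection{Nonidentical rotators}

For $\mu_c<\mu<B$ and $\epsilon\to0$, the ratio $\eta/\epsilon$ converges in law (Appendix~\ref{app:above}) to the stationary solution of
\begin{equation}
\dot Y=1-V(\varphi)Y ,
\label{Y}
\end{equation}
driven by a free rotator. Since $\langle V\rangle=\mu-\mu_c>0$, this solution is unique, real, and positive. The width $1-R\approx\gamma Y$ of the cluster therefore has relative fluctuations of order one, however small $\gamma$ is.

For $\mu<\mu_c$, set $\alpha=-\kappa$ if $\mu>\mu_*$, and $\alpha=1$ otherwise. We prove in Appendix~\ref{app:below} that, as $\gamma\to0$,
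\begin{equation}
\langle J\rangle\simeq\begin{cases}
A\,(2\gamma)^{\alpha-1}, & \mu_*<\mu<\mu_c,\\
A\ln(1/\gamma), & \mu=\mu_*,\\
\langle J\rangle_0<\infty, & \mu<\mu_*,
\end{cases}
\label{J}
\end{equation}
with $A>0$. Here $\langle\cdot\rangle_0$ refers to the partially synchronous state of identical rotators. In the averaged system the density of $J$ is proportional to $(1+J)^\mu e^{-2\gamma J}$, and the divergence of $\langle J\rangle_0$ at $\mu=-2$ is known~\cite{Pimenova}. This density gives $A=\alpha\Gamma(1-\alpha)$ for $\alpha<1$, and $\langle J\rangle_0=1/(|\mu|-2)$ for $\mu<-2$.

\section{Frequencies of nonidentical rotators}
\label{sec:freq}

\subsection{Scaling function above the synchronization threshold}

\emph{Let $\mu_c<\mu<B$. Then, as $\gamma,\omega\to0$, uniformly in their ratio,}
\begin{equation}
\delta f=\gamma^\kappa F(\omega/\gamma)+o\big((\gamma^2+\omega^2)^{\kappa/2}\big).
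\label{above}
\end{equation}
\emph{The function $F$ is continuous and strictly increasing, and $F(x)\simeq\pm C_\pm|x|^\kappa$ for $x\to\pm\infty$, with $C_\pm>0$.} The proof is in Appendix~\ref{app:above}.

At $\gamma=0$ the law reads $\delta f\simeq\pm C_\pm|\omega|^\kappa$. This extends the power law of Ref.~\cite{DGP} to any noise intensity and rotation rate. For the bulk of the population, frequency differences are multiplied by a factor of order $\gamma^{\kappa-1}$. This factor diverges for $\mu_c<\mu<0$ and tends to zero for $\mu>0$.

The function $F$ counts phase slips. Take \emph{identical} rotators with $R=1-d$, and mark two of them, at $\vartheta=x_1d$ and $\vartheta=x_2d$, where $x_1>x_2$. Their phase difference eventually tends to $0$ or to $2\pi$. If $P_d(x_1,x_2)$ is the probability of the second outcome, then
\begin{equation}
F(x_1)-F(x_2)=2\pi K\lim_{d\to0}\frac{P_d(x_1,x_2)}{d^{\kappa}h(\Phi)},\qquad
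K=\kappa\langle Y^{\kappa-1}h(\varphi)\rangle .
\label{slip}
\end{equation}

For the averaged system this limit can be calculated (Appendix~\ref{app:F}):
\begin{equation}
\begin{gathered}
F(x)=\frac{2^\kappa}{\pi\,\Gamma(\kappa)^3}\int_0^\infty|\Gamma_+\Gamma_-|^2\,
\frac{\sinh(2p\arctan x)}{p}\,dp,\\
\Gamma_\pm=\Gamma\Big(\tfrac12\big[1+\kappa+ip\pm\sqrt{(1-\kappa)^2-p^2}\,\big]\Big).
\end{gathered}
\label{F}
\end{equation}
This formula describes the whole crossover seen numerically in Fig.~5 of Ref.~\cite{DGP}. The center of the profile is linear, with
\[
F'(0)=\frac{2^{\kappa+1}}{\pi\,\Gamma(\kappa)^3}\int_0^\infty|\Gamma_+\Gamma_-|^2\,dp .
\]
For $x\to\infty$, large $p$ dominate. There $|\Gamma_+\Gamma_-|^2\simeq2\pi\,\Gamma(\frac{1+\kappa}2)^2p^\kappa e^{-\pi p}$, while $2\arctan x\simeq\pi-2/x$. Hence
\begin{equation}
F(x)\simeq\big[\Gamma(\tfrac{1+\kappa}{2})/\Gamma(\kappa)\big]^2x^\kappa .
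\label{tail}
\end{equation}
By the duplication formula, this is the law of Ref.~\cite{DGP}, including its prefactor. As another check, at $\mu=0$ we have $|\Gamma_+\Gamma_-|^2=\pi p/\sinh\pi p$, which gives $F(x)=x$.

\subsection{Universal profile below the threshold}

\emph{Let $\mu<\mu_c$. Then, as $\gamma\to0$, uniformly for bounded $x$,}
\begin{equation}
\frac{\delta f}{\gamma\,(1+2\langle J\rangle)}\;\longrightarrow\;2\Im\Big(\frac{1+ix}{2}\Big)^{\alpha}.
\label{below}
\end{equation}
The proof is in Appendix~\ref{app:below}. Even without averaging, the parameters affect the shape of the profile only through $\alpha$. With Eq.~\eqref{J} we obtain
\begin{align}
\delta f&\simeq2A\,(\gamma^2+\omega^2)^{\alpha/2}\sin\Big(\alpha\arctan\frac\omega\gamma\Big), &&\mu_*<\mu<\mu_c,
\label{below1}\\
\delta f&\simeq(1+2\langle J\rangle)\,\omega, &&\mu\le\mu_* .
\label{below2}
\end{align}
Thus unbounded amplification of frequency differences survives the loss of synchrony, and ends at $\mu_*$. For $\Omega_0=10$, $B=2.5$, $\sigma^2=0.5$, Eq.~\eqref{cubic} gives $\mu_*\approx-0.033$, while $\mu_c\approx-0.017$. The strongest repulsion reported in Ref.~\cite{DGP}, for a small Gaussian ensemble at $\mu\approx-0.022$, lies between these values.

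For the averaged system, the slope in Eq.~\eqref{below2} tends to $|\mu|/(|\mu|-2)>1$ for $\mu<-2$. So the frequencies repel there as well, whereas the frozen-field law $\omega^{|\kappa|}$, continued to this range, would give attraction. Finally, Eqs.~\eqref{F} and \eqref{below1} are derived independently, yet for small $|\kappa|$ both give the profile $2\kappa^2\arctan x$ for $\delta f/\gamma^{|\kappa|}$.

\subsection{Exact entrainment at strong coupling}

Let $\mu>B$. By Eqs.~\eqref{eta} and \eqref{V}, for every realization of the noise,
\[
\frac{d|\eta|}{dt}\le|\epsilon|-(\mu-B)|\eta|+\tfrac12(B+3\mu)|\eta|^2 .
\]
The right-hand side is negative at $|\eta|=\eta_0=(\mu-B)/(B+3\mu)$ if
\begin{equation}
\sqrt{\gamma^2+\omega^2}<\frac{(\mu-B)^2}{2(B+3\mu)} .
\label{lock}
\end{equation}
The region $|\eta|\le\eta_0<1$ is then invariant and carries a stationary law. In this region $v$ cannot wind around zero, so $f(\omega)=\langle\dot\Phi\rangle$. \emph{All rotators satisfying \eqref{lock} have exactly the same frequency, at any noise intensity.} The absence of exact entrainment found in Ref.~\cite{DGP} therefore does not extend to $\mu>B$. Averaging misses this threshold because it takes $\mu\ll B$.

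\section{Conclusion}

We have found the frequencies of weakly nonidentical rotators while keeping the fluctuations of the mean field, and without assuming fast rotations. The couplings $\mu_*<\mu_c<B$ separate four regimes: a linear profile, the universal profile~\eqref{below1}, the scaling law~\eqref{above}, and exact entrainment. The previously known power law is the tail~\eqref{tail} of the third regime in the averaged system.

The two values $\mu=\mu_c$ and $\mu=B$ are not covered. Above the threshold, $F$ is explicit only for the averaged system, and is otherwise given by Eq.~\eqref{slip}. Finite populations and non-Lorentzian disorder remain open.

\appendix

\section{Auxiliary results}
\label{app:aux}

Below, $C$ and $c$ are positive constants independent of $\epsilon$.

\subsection{Steering and stationary laws}

We use two standard facts~\cite{support}. First, on a finite time interval a diffusion follows, with positive probability and any prescribed accuracy, each trajectory obtained by replacing the noise with a smooth control. If an open set is accessible in this way from every point of a compact set, it is reached within a fixed time with probability bounded below. Second, suppose that the noise fields and their repeated commutators with each other and with the drift span the tangent space. Then stationary laws have smooth densities, and different ergodic laws have disjoint supports.

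In Eq.~\eqref{z} the noise is a rigid rotation, which commutes with all drift terms except the $B$ term. Two successive commutators give the other two generators of the M\"obius group. So the spanning condition holds for $Z$ in $R<1$ and, at $\epsilon=0$, for the pair $(Z,z)$.

If $\gamma>0$, holding $\Phi=0$ brings $R$ to the unique zero of the right-hand side of the first Eq.~\eqref{R}. If $\gamma=0$ and $\mu<0$, holding $\Phi=\pi$ brings any $R<1$ to zero. In either case all supports share a point, so $Z$ has at most one stationary law in $R<1$. For $\gamma>0$ such a law exists, because the closed disc is compact and $R=1$ is left at once.

At $\epsilon=0$, the Watanabe--Strogatz variable~\cite{WS} $w=(z-Z)/\eta$, $|w|=1$, obeys
\begin{equation}
\dot w=iw\,[\Omega_0+\sigma\xi+\Im(HZ^*)] .
\label{w}
\end{equation}
Rotations of $w$ commute with the dynamics. An ergodic law in $R<1$ has a smooth density, so it overlaps its slightly rotated copy and must coincide with it. Thus $w$ is uniform for given $Z$. By the mean value theorem, for an integrable function $Q$ holomorphic in $z$ on the closed disc,
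\begin{equation}
\langle Q(Z,z)\rangle_0=\langle Q(Z,Z)\rangle_0 .
\label{mean}
\end{equation}

Now let $\epsilon=0$ and $|\mu|<B$. In the frame rotating with velocity $\Omega_0+\sigma\xi$, the field $H$ is $\mu Z$ plus a vector of length $B$ whose direction is controlled. Rapid oscillation of this direction imitates any small constant field $H_0\ne0$. The flow of $H_0$ draws the closed disc, except for the repelling point $-H_0/|H_0|$, to the point $H_0/|H_0|$. Hence any state can be steered to small $|\eta|$. By placing the repeller between two distinct rotators, we can also force them to slip on the way.

In system~\eqref{av} the noise enters $H$ directly, and all these conclusions hold for the same reasons.

\subsection{Asymptotics for the linearized generator}

\textbf{Lemma.} \emph{Let $\kappa\neq0$ and $0<p/\kappa<1<q/\kappa$. Suppose that $u=\cO(e^{p\rho})$ and $\Llin u=\cO(e^{q\rho})$ as $\kappa\rho\to-\infty$, with $\beta$ in a closed interval. Then}
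\begin{equation}
u=b(\beta)e^{\kappa\rho}h(\varphi)+\cO(e^{q'\rho})
\label{lemma}
\end{equation}
\emph{with a smooth $b$ and some $q'$ such that $q'/\kappa>1$.}

Here and below, bounds on two $\varphi$ derivatives follow from the stated bounds, by reading the equation for $u$ as a second-order ordinary differential equation in $\varphi$.

\emph{Proof.} Cut $u$ off at the other end of the $\rho$ axis and put $r=\Llin u$. The transforms $\tilde u=\int e^{-s\rho}u\,d\rho$ and $\tilde r$ satisfy $\hat M_s\tilde u=\tilde r$ for $\Re s/\kappa<p/\kappa$. The function $\tilde r$ is analytic for $\Re s/\kappa<q/\kappa$ and decays faster than any power of $\Im s$. The operators $\hat M_s$ form an analytic Fredholm family of index zero.

Let $s=s_1+is_2$ with $0<s_1/\kappa\le1$, and suppose that $\hat M_s(h_{s_1}g)=0$ with $g\ne0$. Multiply by $h^\dagger_{s_1}g^*$, integrate, and take the real part:
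\[
\int\big(\lambda_{s_1}|g|^2-\sigma^2|g'|^2\big)h_{s_1}h_{s_1}^\dagger\,d\varphi=0 .
\]
Since $\lambda_{s_1}\le0$, this forces $s_1=\kappa$ and $g=\text{const}$, and then $s_2=0$. So $s=\kappa$ is the only pole of $\hat M_s^{-1}$ in this strip. It is simple because $\lambda'_\kappa=d\lambda_s/ds|_\kappa\ne0$.

For bounded $s_1$ and large $|s_2|$, the inverse is uniformly bounded in $L^2$. Otherwise there would be normalized $g_n$ with $\hat M_{s}g_n\to0$ along a sequence $|s_2|\to\infty$. The real part of $\int g_n^*\hat M_sg_n\,d\varphi$ bounds $\|g_n'\|$, so a subsequence converges to some $g\neq0$. Dividing the equation by $s_2$ gives $Vg=0$, which is impossible.

We can therefore move the inversion contour slightly past $\kappa$. This proves \eqref{lemma}, and the residue gives
\begin{equation}
b=-\frac1{|\lambda'_\kappa|}\iint e^{-\kappa\rho}h_\kappa^\dagger\,\Llin u\;d\varphi\,d\rho .
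\label{b}
\end{equation}
For the averaged system the same shift applies with $\hat M_s=s(s-\kappa)$. $\square$

\section{Frequencies above the threshold}
\label{app:above}

Here $\kappa>0$, $q=\kappa+\frac12$, and $\E$ refers to the dynamics with $\epsilon=0$.

\emph{Step 1: relaxation to synchrony.} We claim that, for $0<p<\kappa$,
\begin{equation}
\E|\eta_t|^p\le Ce^{-ct}|\eta|^p .
\label{decay}
\end{equation}
The functions $\psi_s=|\eta|^sh_s$ obey $\hat L_0\psi_s=[\lambda_s+O(|\eta|)]\psi_s$. Choose a small $\delta$ such that $\hat L_0\psi_p\le-c\psi_p$ for $|\eta|\le\delta$, and let $T$ be the first time at which $|\eta|\ge\delta$. Then $e^{ct}\psi_p$, stopped at $T$, is a supermartingale. In particular, $\E[e^{cT};T<\infty]\le C\psi_p$, so $T=\infty$ with probability close to one if $|\eta|$ is small.

By Appendix~\ref{app:aux}, such small values are reached from any state within a fixed time, with probability bounded below. Repeating this trial shows that the supremum $m(t)$ of $\E\psi_p(t)$ over initial states tends to zero. The Markov property at $T$ gives
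\[
\E\psi_p(t)\le C\Big[e^{-ct/2}+\sup_{t'\ge t/2}m(t')\Big]\psi_p .
\]
For large $t$ the factor is below $1/2$, and iteration yields \eqref{decay}.

\emph{Step 2: approximate solutions of $\hat L_0U=-Q$.} Let $Q=\cO(|\eta|^p)$ be smooth for $\eta\ne0$. Let $\Xi\ge0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. With $I_t=\int_0^t|\eta_{t'}|dt'$, define
\[
U_n=\E\int_0^\infty\Xi(I_t/n)\,Q_t\,dt .
\]
The Markov property and \eqref{decay} give
\begin{equation}
\hat L_0U_n+Q=-\frac{|\eta|}{n}\,\E\int_0^\infty\Xi'(I_t/n)\,Q_t\,dt,\qquad
|\hat L_0U_n+Q|\le\frac Cn|\eta|^{p+1},
\label{Un}
\end{equation}
with $C$ independent of $n$.

For fixed $n$, both time integrals are $\cO(|\eta|^p)$. To see this, remove the term $\mu\Im\eta$ from Eq.~\eqref{phi} by a Girsanov weight, so that the path of $\varphi$ does not depend on the initial $\ell$. (No weight is needed for the averaged system.) Differentiate under the expectation with respect to the initial $\ell$. The derivatives of $\ell_t$, of $I_t$, and of the logarithm of the weight obey a triangular system of equations. Each is linear in the highest derivative, and all coefficients are $O(|\eta_t|)$. Gronwall's inequality, with $I_t$ as the clock, bounds all moments of these derivatives while $I_t\le2n$, uniformly in $t$. H\"older's inequality and \eqref{decay}, with a slightly larger $p$, then give the claim.

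If $Q=\cO(|\eta|^q)$, take $p>\kappa-\frac12$. Then $\Llin U_n=\hat L_0U_n-\hat NU_n=\cO(|\eta|^q)$. We apply the Lemma in the coordinate $\ln[\eta/(1-\eta/2)]$. It differs from $\ell$ by $\cO(|\eta|)$ and turns the states near $\eta=0$ into a half-strip of width $\pi$. We get, with $b_n$ smooth on $[-\pi/2,\pi/2]$,
\begin{equation}
U_n=b_n(\beta)|\eta|^\kappa h+\cO(|\eta|^{q'}),\quad q'>\kappa,\qquad
|\hat L_0U_n+Q|\le\frac Cn|\eta|^q .
\label{Uas}
\end{equation}

\emph{Step 3: moments of $y=\eta/\epsilon$.} Take $Q=|\eta|^p$, and $n$ so large that $\hat L_0U_n\le-\frac12|\eta|^p$. Stationarity of the mean of $[1-\Xi(|y|)]U_n$ gives
\[
\langle|y|^p\rangle\le C+C\langle|y|^{p-1};\,|y|>1\rangle ,
\]
hence $\langle|y|^p\rangle\le C$.

Next let $p<\min(1,\kappa)$, and apply $\hat L$ to $(|y|^2+\iota)^{(p-1)/2}\Re y$ with $\iota>0$. The part $\epsilon\partial_\eta+\text{c.c.}=\partial/\partial\Re y$ contributes at least $p(|y|^2+\iota)^{(p-1)/2}$. The rest is $O(|y|^p)$, uniformly in $\iota$. Averaging and letting $\iota\to0$, we get $\langle|y|^{p-1}\rangle\le C$. Thus
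\begin{equation}
\langle|y|^s\rangle\le C_s,\qquad -1<s<\kappa .
\label{mom}
\end{equation}
So the laws of $(y,\varphi)$ are tight. By Eqs.~\eqref{eta}--\eqref{phi}, each limit for $\epsilon\to0$ is stationary for Eq.~\eqref{Y}. It is therefore the law of $(Y,\varphi)$.

\emph{Step 4: stationary averages.} For $U_n$ in \eqref{Uas} we have $\langle\hat LU_n\rangle=0$, since a cutoff near $\eta=0$ can be removed by \eqref{mom}. The function $|\epsilon|^{-\kappa}\hat DU_n$ is bounded by $C|y|^{\kappa-1}$, which is uniformly integrable. Its leading part is the derivative of $b_n(\arg\epsilon+\arg y)|y|^\kappa h$ with respect to $\Re y$. Since $Y>0$,
\[
\langle\hat DU_n\rangle=|\epsilon|^\kappa\,[Kb_n(\arg\epsilon)+o(1)],
\]
uniformly in $\arg\epsilon$, with $K$ as in Eq.~\eqref{slip}. Hence, for fixed $n$,
\begin{equation}
\big|\langle Q\rangle-K|\epsilon|^\kappa b_n(\arg\epsilon)\big|\le\frac Cn\langle|\eta|^q\rangle+o(|\epsilon|^\kappa).
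\label{Qn}
\end{equation}

Write $GQ=\E\int_0^\infty Q_t\,dt$. Choose first $Q=|\eta|^q$ and a large $n$. Then \eqref{Qn} gives $\langle|\eta|^q\rangle\le C|\epsilon|^\kappa$, and Dynkin's formula gives $G|\eta|^q\le2U_n\le C|\eta|^\kappa$. For general $Q$ it follows that
\[
|GQ-U_n|=|G(Q+\hat L_0U_n)|\le C|\eta|^\kappa/n .
\]
So $b_n$ converges uniformly to a continuous function $b$, and
\begin{equation}
GQ=[b(\beta)+o(1)]\,|\eta|^\kappa h\quad(\eta\to0),\qquad
\langle Q\rangle=[Kb(\arg\epsilon)+o(1)]\,|\epsilon|^\kappa\quad(\epsilon\to0).
\label{GQ}
\end{equation}

\emph{Step 5: the frequency.} Let $\Theta(v)$ be smooth on the disc and equal to $\arg v$ for $|\eta|\le\frac12$. Let $\omega_\Phi(Z)$ be smooth and equal to the It\^o drift of $\Phi$ for $R\ge\frac12$. The smooth function
\[
Q_\epsilon=(\text{It\^o drift of }\varphi)-\omega_\Phi(Z)-\hat L\Theta
\]
vanishes for $|\eta|\le\frac12$, and $|Q_\epsilon-Q_0|\le C|\epsilon||\eta|^q$. Its mean is $f(\omega)-\langle\omega_\Phi\rangle$, where the last term does not depend on $\omega$. Applying \eqref{GQ} to $Q_0$ gives Eq.~\eqref{above}, with
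\[
F(x)=K\big[(1+x^2)^{\kappa/2}\,b(-\arctan x)-b(0)\big],\qquad C_\pm=\pm Kb(\mp\pi/2).
\]
For the two marked rotators of Eq.~\eqref{slip}, $\eta_j\simeq d(1-ix_j)$. The difference of their values of $GQ_0$ is the mean total increment of the bounded quantity $\varphi_1-\varphi_2-\Theta(v_1)+\Theta(v_2)$. Since $\eta_j\to0$, this mean is $2\pi P_d$, which proves \eqref{slip}.

\emph{Step 6: positivity.} For $|\eta|\le\delta$ with $\delta$ small, $\hat L_0(\psi_\kappa+\psi_q)\ge0$, because $\lambda_q>0$. By optional stopping, $|\eta_1|$ reaches $\delta$ with probability at least $cd^\kappa$. By Eq.~\eqref{w}, the quantity
\[
|w_1-w_2|=\frac{(1-R^2)\,|z_1-z_2|}{|\eta_1||\eta_2|}
\]
is conserved, and it has a positive limit as $d\to0$. Since $1-R^2\le2|\eta_2|$, the distance $|z_1-z_2|$ is bounded below when $|\eta_1|=\delta$. From such states, Appendix~\ref{app:aux} and Step~1 give a permanent slip with probability bounded below. Thus $P_d\ge cd^\kappa$, and $F$ is strictly increasing. The same argument with $R=1$ and $z_2=Z$, where $|z_1-z_2|=|\eta_1|$, gives $C_\pm>0$.

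\section{Scaling function for fast rotations}
\label{app:F}

In the averaged system, $1/Y$ has the density $X^{\kappa-1}e^{-X}/\Gamma(\kappa)$, as follows from the stationary Fokker--Planck equation for \eqref{Y}. Hence $K=\kappa/\Gamma(\kappa)$.

To find $P_d$, put $\tau=-\ln R$ and $\chi=\arg w-\Phi$, so that $\tan(\vartheta/2)=\tanh(\tau/2)\tan(\chi/2)$. At $\epsilon=0$, Eq.~\eqref{av} gives
\[
\dot\tau+i\dot\chi=-He^{-i\Phi}\sinh\tau,\qquad \dot\Phi=\Im(He^{-i\Phi})\cosh\tau .
\]
The generator for $(\tau,\chi)$ is therefore
\[
\sinh^2\!\tau\,\big[S^{-1}\partial_\tau S\,\partial_\tau+\partial_\chi^2\big],\qquad S=(1-e^{-2\tau})^{1-\kappa}.
\]
While $\tau\to0$, the angles $\chi$ of all rotators receive the same total increment $\Delta$, with a symmetric law. Similar windings of hyperbolic Brownian motion are treated in Ref.~\cite{BW}.

For $k>0$, we have $\E e^{ik\Delta}=e_k=g_k(\tau)/g_k(0)$, where $g_k$ is the bounded solution of $(Sg')'=k^2Sg$. In the variable $R^2$ this equation is hypergeometric:
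\begin{gather*}
g_k=R^k\,{}_2F_1(a_+,a_-;k+1;R^2),\qquad
a_\pm=\tfrac12\big[k+1-\kappa\pm\sqrt{k^2+(1-\kappa)^2}\,\big],\\
g_k(0)=\frac{\Gamma(k+1)\Gamma(\kappa)}{\Gamma(a_++\kappa)\Gamma(a_-+\kappa)} .
\end{gather*}
Two rotators starting at $0$ and $\chi\in(0,\pi)$ slip if the shifted arc between them covers $\pi$, that is, if $\Delta\in(\pi-\chi,\pi)$ modulo $2\pi$. Thus
\begin{equation}
2\pi P_d=\chi+2\sum_{k\ge1}(-1)^ke_k\frac{\sin k\chi}{k}
=-2\int_0^\infty\frac{\sinh p\chi}{p\,\sinh\pi p}\,\Im e_{ip}\;dp .
\label{AP}
\end{equation}
The second equality is the Abel--Plana formula for alternating sums. To justify it, note that $|\sqrt{k^2+(1-\kappa)^2}-k|\le|1-\kappa|$ for $\Re k\ge0$. So $\Re(a_\pm+\kappa)>0$, and $e_k$ is analytic there. Also, $a_+-k$ and $a_-$ are bounded. The hypergeometric series and Stirling's formula then bound $|e_k|$ by $|R^k|$ times a power of $1+|k|$.

The function $\Im e_{ip}$ is a real solution of $(Sg')'=-p^2Sg$ that vanishes at $\tau=0$, so it behaves as $\tau^\kappa$. Its coefficient follows from the constant Wronskian $S\Im(g_{ip}^*g_{ip}')=-p$, evaluated at $\tau=\infty$:
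\[
-\Im e_{ip}\simeq\frac{2^{\kappa-1}p\,\tau^\kappa}{\kappa\,|g_{ip}(0)|^2}
=\frac{2^{\kappa-1}\sinh\pi p}{\pi\kappa\,\Gamma(\kappa)^2}\,|\Gamma_+\Gamma_-|^2\,\tau^\kappa .
\]
Iterating the integral form of the equation from $\tau=0$ bounds $|\Im e_{ip}|$ by $Ce^{Cp\tau}$ times this expression, for $\tau\le1$. As $d\to0$, we have $\tau/d\to1$ and $\chi\to2\arctan x<\pi$, so dominated convergence applies in \eqref{AP}. Substitution into Eq.~\eqref{slip} gives Eq.~\eqref{F}.

\section{Frequencies below the threshold}
\label{app:below}

By Eq.~\eqref{ident}, we need $\langle\epsilon/\eta\rangle$ for $\gamma\to0$ and bounded $x$. We treat in parallel the choice $z=Z$, for which $\epsilon=2\gamma$ and $1/\eta=1+J$. In both cases $|z-Z|\le|\eta|$ and $1-R\le|\eta|$. Therefore $\frac12(H^*z+HZ^*)=V(\Phi)+O(|\eta|)$, and we may use $\Phi$ instead of $\varphi$ in $\Llin$.

Let $\theta(R)$ be a smooth nondecreasing cutoff, equal to $0$ near $R=0$ and to $1$ for $R\ge\frac12$. For functions $u(\eta,\Phi)$ we now define $\hat Nu=\hat L_0(\theta u)-\Llin u$. This operator has coefficients $O(|\eta|)$. It contains the undifferentiated $u$ only for $R<\frac12$, where $|\eta|>\frac12$.

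\emph{Step 1: moments and the linear regime.} For $\Psi_p=\theta\,(1+J)^ph_{-p}(\Phi)$ with $p>0$,
\begin{equation}
\hat L\Psi_p\le\hat L_0\Psi_p=\lambda_{-p}\Psi_p+O\big((1+J)^{p-1}\big).
\label{Psi}
\end{equation}
Hence $\langle J^p\rangle\le C$ whenever $\lambda_{-p}<0$. The stationary laws are thus tight in $R<1$, and by Appendix~\ref{app:aux} they converge to $\langle\cdot\rangle_0$.

If $\mu<\mu_*$, some $p>1$ is allowed. Since $1/|\eta|\le2(1+J)$, uniform integrability and \eqref{mean} give $\langle1/\eta\rangle\to1+\langle J\rangle_0$. This proves Eqs.~\eqref{J} and \eqref{below} for $\mu<\mu_*$. From now on $\kappa=-\alpha$ with $0<\alpha\le1$.

\emph{Step 2: a test function.} Let $\cY=\int_0^\infty\exp(\int_0^tV\,dt')\,dt$ along a free rotator started at $\Phi$. Then $\E\cY^{-1}<\infty$. Splitting the integral into unit intervals and using $\lambda_{-p}<0$ shows that $\E\cY^p<\infty$ for $0<p<\alpha$.

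The solution of $\dot y=1-Vy$ satisfies $\int_0^\infty dt/y_t=\ln(1+\cY/y)$. Consequently, the function $u(y,\Phi)=\E\ln(1+\cY/y)$ obeys
\begin{equation}
(\Llin+\partial_y)u=-\frac1y,\qquad\text{that is,}\qquad \Llin u=-\E\frac1{y+\cY}.
\label{u}
\end{equation}
It is holomorphic for $|\arg y|<\pi$. Our $y=\eta/\epsilon$ stays in the smaller sector $|\arg y|\le\frac\pi2+|\arctan x|$. In such sectors, $u=O(|y|^{-p})$ and $\Llin u=O(1/|y|)$ at infinity, while $u+\ln y$ is bounded for $|y|\le1$. Cauchy's estimates extend these bounds to derivatives in $\ln y$. Thus $\langle\hat L(\theta u)\rangle=0$ becomes
\begin{equation}
\langle\epsilon/\eta\rangle=\langle\hat Nu\rangle+O(\gamma).
\label{Nu}
\end{equation}

\emph{Step 3: the case $\alpha<1$.} The Lemma, with $\rho=\ln|y|$, gives $u\simeq b\,y^{-\alpha}h(\Phi)$, together with derivatives. By holomorphy, $b$ does not depend on $\arg y$. Since $u$ grows only logarithmically as $y\to0$, formula~\eqref{b} holds without a cutoff, and \eqref{u} shows that $b>0$.

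It follows that $\epsilon^{-\alpha}\hat Nu$ is bounded by $C|\eta|^{1-\alpha}$. It converges, locally uniformly in $R<1$, to $b\hat L_0(\theta\eta^{-\alpha}h)$, which is holomorphic in $z$. Equations~\eqref{Nu} and \eqref{mean} give
\begin{equation}
\langle\epsilon/\eta\rangle=[A+o(1)]\,\epsilon^\alpha,\qquad A=b\,\langle\hat L_0\Psi_\alpha\rangle_0 .
\label{A}
\end{equation}

\emph{Step 4: the case $\alpha=1$.} By the Fredholm alternative, $\Llin[y^{-1}(b\,h\ln y+g)]=-1/y$ has a solution $g(\Phi)$ for $b=|\lambda'_{-1}|^{-1}\int h^\dagger_{-1}d\Phi>0$. Since $\Llin u=-1/y+O(|y|^{-1-p})$, the Lemma applies to the difference of the two functions. It gives $u=b\,h\,y^{-1}\ln y+\cO(1/|y|)$. Hence
\[
\hat Nu=b\,\epsilon\ln(1/\gamma)\,\hat L_0(\theta h/\eta)+O\big(\gamma\,(1+|\ln|\eta||)\big).
\]
This also holds for $|y|\le1$, where both explicit terms are within the error. The function $\hat L_0(\theta h/\eta)$ is bounded, and $\langle|\ln|\eta||\rangle\le C$ by Step~1. Therefore
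\begin{equation}
\langle1/\eta\rangle=[A+o(1)]\ln(1/\gamma),\qquad A=b\,\langle\hat L_0\Psi_1\rangle_0 .
\label{Alog}
\end{equation}

\emph{Step 5: positivity of $A$.} Take $0<p<\alpha$ and $\Psi=\Psi_\alpha-\Psi_p$. By \eqref{Psi}, $\hat L_0\Psi>0$ wherever $\Psi$ exceeds some level $n$. Let $\Upsilon$ be a smooth convex function, zero below $n$ and of unit slope above $n+1$. The function $\Psi_p$ is integrable, and $\Upsilon(\Psi)-\Psi$ is constant for large $J$. So $\hat L_0$ applied to either has zero mean, and
\[
\langle\hat L_0\Psi_\alpha\rangle_0=\langle\hat L_0\Upsilon(\Psi)\rangle_0\ge\langle\Upsilon'(\Psi)\,\hat L_0\Psi\rangle_0>0 .
\]
The last inequality is strict because, for $\mu>-B$, holding $\Phi=0$ steers $J$ to arbitrarily large values.

For $z=Z$, Eqs.~\eqref{A} and \eqref{Alog} yield Eq.~\eqref{J}. For a rotator, their substitution into Eq.~\eqref{ident} yields Eq.~\eqref{below}.

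\end{document}
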